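\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper, margin=3.06cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\title{Tracial $\mathcal{Z}$-absorption without traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Notation}[Thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cu}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hirshberg and Orovitz that a simple, separable, unital, nuclear $C^*$-algebra is tracially $\Zh$-absorbing if and only if it is $\Zh$-absorbing. The proof uses neither traces nor strict comparison, and it covers finite and infinite algebras at once. The same method gives a short proof of their theorem that simple, unital, tracially $\Zh$-absorbing $C^*$-algebras have almost unperforated Cuntz semigroup.
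\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a direct proof that tracial $\Zh$-absorption implies $\Zh$-absorption for simple, separable, unital, nuclear $C^*$-algebras. This is Theorem 4.1 of \cite{HO}. The original proof first shows that the Cuntz semigroup is almost unperforated, deduces strict comparison, and then splits into two cases. A traceless algebra is purely infinite, and Kirchberg's $\mathcal{O}_\infty$-absorption theorem applies (\cite{KP}). If there are traces, one uses the work of Matui and Sato on property (SI) (\cite{MS}, streamlined in \cite{KR}). The extension to non-unital algebras in \cite{CLS} also passes through almost unperforation and property (SI). One can now replace everything after the first step by the solution of the Toms--Winter conjecture (\cite{EHSSTW,Thiel,OA1}), or replace the final step by the character criterion of \cite{OA2}. Both of these take considerably more work than the theorem at hand, and we use neither.

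As in the earlier proofs, our target is the criterion of R{\o}rdam and Winter (\cite{RW}). For each $n$ we need a c.p.c.\ order zero map $\theta:M_n\to\A_\omega\cap\A'$ and an element $v\in\A_\omega\cap\A'$ such that
$$v^*v=1-\theta(1),\qquad \theta(e_{11})v=v.$$
Tracial $\Zh$-absorption places the defect $1-\theta(1)$ below any non-zero positive element which is given \emph{in advance}. The criterion asks us to place it below $\theta(e_{11})$, which is not given in advance. Traces and strict comparison serve to break this circle in \cite{HO}. We break it by using two maps. We take any central order zero map $\varphi$ of norm one, and afterwards a map $\psi$ which commutes with $\varphi$ and whose defect lies below $\varphi(e_{11})$. An explicit formula then merges them into one order zero map, which agrees with $\varphi$ where $\varphi(1)=1$ and whose defect is at most that of $\psi$. Nuclearity is needed to make the element implementing the comparison central.

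The techniques involved have well known sources. The use of nuclearity is the excision argument of Kirchberg (see Proposition 1.4 of \cite{KP}), as adapted by Matui and Sato (Proposition 2.2 and Lemma 3.1 of \cite{MS}) and by Kirchberg and R{\o}rdam (\cite{KR}). We prove the version we need in full. A path from the flip to the identity is used in Proposition 5.1 of \cite{RW}, and commuting order zero maps are merged in Lemma 7.6 of \cite{KR} and in \cite{OA2}. Our contribution is the observation that choosing the two maps in the above order, and merging them without changing $\varphi$ where $\varphi(1)=1$, makes comparison theory unnecessary. Almost unperforation, quasitraces, the tracial estimates behind property (SI) and the $\mathcal{O}_\infty$-absorption theorem all drop out. Apart from basic facts and the criterion above, the implication rests only on Glimm's lemma, excision of pure states and the usual diagonal argument for ultrapowers.

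Section \ref{section:basic} contains the definition, the easy converse implication and the merging lemma. The main theorem is proved in section \ref{section:nuclear}. In section \ref{section:unperforation}, which is not needed for the main theorem, we use the merging lemma to recover almost unperforation (Theorem 3.3 of \cite{HO}), with no assumption of nuclearity or separability.

\section{Tracial $\Zh$-absorption and order zero maps}
\label{section:basic}

For positive elements $a,b$ we write $a\precsim b$ if $a$ is a norm limit of elements of the form $x^*bx$. A c.p.c.\ map has \emph{order zero} if it preserves orthogonality of positive elements. The c.p.c.\ order zero maps $\varphi:M_n\to\B$ correspond to the homomorphisms $C_0((0,1],M_n)\to\B$, with $\varphi(x)$ the image of the function $t\mapsto tx$ (see section 2 of \cite{RW}). In particular, the elements $\varphi(e_{ii})$ are orthogonal, and there are $w_i\in C^*(\varphi(M_n))$ with $w_i^*w_i=\varphi(e_{11})$ and $w_iw_i^*=\varphi(e_{ii})$. Hence $\|\varphi(e_{11})\|=\|\varphi(1)\|=\|\varphi\|$.

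\begin{Def}[Definition 2.1 of \cite{HO}]
\label{def:TZA}
A unital $C^*$-algebra $\A\ncong\C$ is \emph{tracially $\Zh$-absorbing} if, given a finite set $F\subseteq\A$, $\eps>0$, $n\in\N$ and a non-zero $a\in\A_+$, one can find a c.p.c.\ order zero map $\varphi:M_n\to\A$ such that
\begin{enumerate}
\item $1-\varphi(1)\precsim a$;
\item $\|[\varphi(x),y]\|<\eps$ for all contractions $x\in M_n$ and all $y\in F$.
\end{enumerate}
\end{Def}

The map $\varphi$ is allowed to be zero. A simple algebra with this property is infinite dimensional. Indeed, if $\A=M_m$ with $m\geq2$, then taking $n>m$ forces $\varphi=0$, and (1) fails for a rank one projection $a$.

We first dispose of the converse to the main theorem, which is Proposition 2.2 of \cite{HO}. The argument is similar to the one used for tensor products in section 2 of \cite{CLS}.

\begin{Prop}
\label{prop:converse}
Every simple, unital, $\Zh$-absorbing $C^*$-algebra $\A$ is tracially $\Zh$-absorbing.
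\end{Prop}

\begin{proof}
Let $F,\eps,n,a$ be given, with $\|a\|=1$. As $\Zh\cong\Zh^{\otimes\infty}$ (\cite{JS}), we have $\A\cong\A\otimes\Zh^{\otimes\infty}$. So there is a simple unital subalgebra $\A_0\subseteq\A$ which commutes with a unital copy of $\Zh$ in $\A$, contains $F$ to within $\eps/3$, and contains a positive element $a_0$ with $\|a-a_0\|<1/2$. Then $b=(a_0-1/2)_+$ is non-zero, and $b\precsim a$ by Proposition 2.2 of \cite{R92}. Write $1=\sum_{i=1}^mc_i^*bc_i$ with $c_i\in\A_0$. Adding zero terms, we may assume that $m\geq2$ and that $n$ divides $m$.

The algebra $\Zh$ has stable rank one and contains the dimension drop algebra $\Zh_{m,m+1}$ unitally, so Proposition 5.1 of \cite{RW} gives a c.p.c.\ order zero map $\varphi:M_m\to\Zh\subseteq\A\cap\A_0'$ with $1-\varphi(1)\precsim\varphi(e_{11})$. For $z=\sum_ic_i\varphi(e_{i1})$ we have $z^*bz=\varphi(e_{11})^2$. Thus $1-\varphi(1)\precsim a$, and we restrict $\varphi$ to a unital copy of $M_n$.
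\end{proof}

\begin{Notation}
We fix a free ultrafilter $\omega$ on $\N$ and write $\A_\omega$ for the norm ultrapower of $\A$, which contains $\A$ as the constant sequences. For a subalgebra $\D\subseteq\A_\omega$, its relative commutant is denoted $\A_\omega\cap\D'$.
\end{Notation}

The next lemma restates the definition in the ultrapower. A similar statement appears in section 2 of \cite{CLS}.

\begin{Lemma}
\label{lemma:ultrapower}
Let $\A$ be unital and tracially $\Zh$-absorbing. Let $\D\subseteq\A_\omega$ be a separable $C^*$-subalgebra, let $b\in\A_\omega$ be positive of norm one, and let $n\in\N$. Then there are a map $\psi:M_n\to\A_\omega\cap\D'$, induced by a sequence of c.p.c.\ order zero maps into $\A$, and an element $r\in\A_\omega$ such that
$$r^*r=1-\psi(1),\qquad br=r.$$
\end{Lemma}

\begin{proof}
Represent $b$ by positive elements $b_j$ of norm one, and set $g_j=(b_j-1+1/j)_+\neq0$. Choose representatives $(y_j^{(i)})_j$ for a dense sequence $y^{(1)},y^{(2)},\ldots$ in $\D$. Let $\psi_j$ be given by Definition \ref{def:TZA} for the set $\{y_j^{(1)},\ldots,y_j^{(j)}\}$, the tolerance $1/j$ and the element $g_j$. Pick $z_j\in\A$ with
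$$\|z_j^*g_jz_j-(1-\psi_j(1))\|<1/j$$
and put $r_j=g_j^{1/2}z_j$. Then $\|r_j\|^2\leq2$. Since $(1-b_j)^2g_j\leq g_j/j^2$, we also have $\|(1-b_j)r_j\|\leq\|r_j\|/j$. The sequences $(\psi_j)$ and $(r_j)$ induce the required $\psi$ and $r$.
\end{proof}

We will use the following remark, valid in any unital $C^*$-algebra:
\begin{equation}
\label{eq:unit}
\text{if } 0\leq b\leq c\leq1 \text{ and } br=r, \text{ then } cr=r.
\end{equation}
Indeed, $0\leq r^*(1-c)r\leq r^*(1-b)r=0$. We now come to the merging lemma.

\begin{Lemma}
\label{lemma:merge}
Let $\B$ be a unital $C^*$-algebra and let $\varphi,\psi:M_n\to\B$ be c.p.c.\ order zero maps with commuting ranges. Suppose that $s\in\B$ satisfies
$$s^*s=1-\psi(1),\qquad\varphi(e_{11})s=s.$$
Then there are a c.p.c.\ order zero map $\theta:M_n\to C^*(1,\varphi(M_n),\psi(M_n))$ and $v\in\B$ such that
$$v^*v=1-\theta(1),\qquad\theta(e_{11})v=v.$$
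\end{Lemma}

\begin{proof}
Let $E=\{g\in C([0,1],M_n)\mid g(0)\in\C1\}$ be the unitized cone over $M_n$. We view $E\otimes E$ as an algebra of $M_n\otimes M_n$-valued functions of $(p,q)\in[0,1]^2$. Since $E$ is nuclear and the ranges commute, there is a unital homomorphism $\gamma$ from $E\otimes E$ onto $C^*(1,\varphi(M_n),\psi(M_n))$ which sends the functions
$$\Phi(x)=p\,(x\otimes1),\qquad\Psi(x)=q\,(1\otimes x)$$
to $\varphi(x)$ and $\psi(x)$, respectively.

Choose a continuous path $(u_t)_{t\in[0,1]}$ of unitaries in $M_n\otimes M_n$ from the flip $u_0$ to $u_1=1$. Put $h=p+q-pq$, so that $p\leq h\leq1$ and $h$ vanishes only at the origin. Define
$$\Theta(x)=h\cdot u_{p/h}(x\otimes1)u_{p/h}^*,$$
with value $0$ at the origin. This is a continuous function on $[0,1]^2$. It agrees with $\Psi(x)$ on the edge $p=0$, and with $\Phi(x)$ on the edges $q=0$ and $p=1$. In particular,
$$\Theta(x)-\Phi(x)-\Psi(x)\in C_0((0,1]^2,M_n\otimes M_n)\subseteq E\otimes E,$$
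so $\Theta(x)\in E\otimes E$. At each point $\Theta$ is $h$ times a homomorphism. Hence $\theta=\gamma\circ\Theta$ is a c.p.c.\ order zero map.

Set $v=s(1-\varphi(1))^{1/2}$. As $1-h=(1-p)(1-q)$, we have
$$v^*v=(1-\varphi(1))(1-\psi(1))=1-\theta(1).$$
Since $\Theta(e_{11})-\Phi(e_{11})$ vanishes on the edge $p=1$, its product with $p^j$ tends to $0$ uniformly as $j\to\infty$. By \eqref{eq:unit} we have $\varphi(1)s=s$, so
$$(\theta(e_{11})-\varphi(e_{11}))s=(\theta(e_{11})-\varphi(e_{11}))\varphi(1)^js\longrightarrow0.$$
Thus $\theta(e_{11})s=\varphi(e_{11})s=s$, and therefore $\theta(e_{11})v=v$.
\end{proof}

\section{$\Zh$-absorption in the nuclear case}
\label{section:nuclear}

Our goal in this section is the theorem of Hirshberg and Orovitz.

\begin{Thm}
\label{thm:main}
A simple, separable, unital, nuclear $C^*$-algebra $\A$ is tracially $\Zh$-absorbing if and only if $\A\cong\A\otimes\Zh$.
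\end{Thm}

We will verify the following standard criterion.

\begin{Thm}[\cite{RW,TW}]
\label{thm:criterion}
Let $\A$ be a separable unital $C^*$-algebra. Suppose that for every $n\geq2$ there are a c.p.c.\ order zero map $\theta:M_n\to\A_\omega\cap\A'$ and $v\in\A_\omega\cap\A'$ with $v^*v=1-\theta(1)$ and $\theta(e_{11})v=v$. Then $\A\cong\A\otimes\Zh$.
\end{Thm}

Indeed, the relations give $1-\theta(1)=2v^*(\theta(e_{11})-1/2)_+v$. The implication (ii)$\Rightarrow$(iv) of Proposition 5.1 of \cite{RW}, which holds in every unital $C^*$-algebra, then gives unital homomorphisms $\Zh_{n,n+1}\to\A_\omega\cap\A'$. These yield $\Zh$-absorption by Proposition 2.2 of \cite{TW}.

We need three more standard facts.
\begin{itemize}
\item \emph{Glimm's lemma, matrix form} (section 1.7 of \cite{BO}). Let $H$ be a separable Hilbert space and let $\A\subseteq B(H)$ be a separable $C^*$-algebra which contains $1_H$ and no non-zero compact operator. Then every u.c.p.\ map $\A\to M_N$ is a pointwise norm limit of maps $x\mapsto V^*xV$, with $V:\C^N\to H$ an isometry.
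\item \emph{Excision} (Proposition 2.2 of \cite{AAP}). Let $\lambda$ be a pure state of a unital $C^*$-algebra $\A$, let $G\subseteq\A$ be finite and let $\eta>0$. Then there is $a\in\A_+$ of norm one with $\|a(y-\lambda(y))a\|<\eta$ for all $y\in G$.
\item \emph{Kirchberg's $\eps$-test} (Lemma 3.1 of \cite{KR}). Let $X$ be a set and let $g_j^{(i)}:X\to[0,\infty)$, for $i,j\in\N$, be functions. Suppose that for every $m\in\N$ and $\eps>0$ some sequence $(x_j)$ in $X$ satisfies $\lim_{j\to\omega}g_j^{(i)}(x_j)<\eps$ for all $i\leq m$. Then there is a sequence for which these limits vanish for all $i$.
\end{itemize}

The next lemma is the only place where nuclearity is used. Its proof follows Proposition 2.2 and Lemma 3.1 of \cite{MS}, with Glimm's lemma applied to a multiple of the map into the matrix algebra.

\begin{Lemma}
\label{lemma:excision}
Let $\A$ be a simple, separable, unital, nuclear, infinite dimensional $C^*$-algebra. Let $F\subseteq\A$ be finite, $\eps>0$ and $n\in\N$. Then there are $a\in\A_+$ of norm one, $N\in\N$ and $c_i,d_{ki}\in\A$ (for $i\leq N$ and $k\leq n$) with the following property. If $r\in\A_\omega$ is a contraction such that $ar=r$ and $r^*r$ commutes with $\A$, then the elements $s_k=\sum_{i=1}^Nd_{ki}rc_i$ satisfy
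$$\|s_k^*xs_l-\delta_{kl}\,xr^*r\|<\eps\qquad\text{for all }x\in F\text{ and }k,l\leq n.$$
\end{Lemma}

\begin{proof}
Choose u.c.p.\ maps $\rho_0:\A\to M_m$ and $\sigma:M_m\to\A$ such that $\|\sigma(\rho_0(x))-x\|<\eps/2$ for $x\in F$. The matrix $(\sigma(e_{ij}))_{i,j}\in M_m(\A)$ is positive, so $\sigma(e_{ij})=\sum_{t=1}^mc_{ti}^*c_{tj}$ for suitable $c_{ti}\in\A$. Let $N=m^2$, let $\rho:\A\to M_N$ be the direct sum of $m$ copies of $\rho_0$, and relabel the pairs $(t,i)$ as $1,\ldots,N$ accordingly. Then
\begin{equation}
\label{eq:factor}
\sigma(\rho_0(x))=\sum_{i,j=1}^N\rho(x)_{ij}\,c_i^*c_j\qquad(x\in\A).
\end{equation}
Taking $x=1$ shows that the $c_i$ are contractions. Set $\eta=\eps/(4N^2)$.

Let $\lambda$ be a pure state of $\A$, with GNS space $H$ and cyclic vector $\xi$. Since $\A$ is simple, unital and infinite dimensional, it acts faithfully on $H$ and contains no non-zero compact operator. Glimm's lemma, applied to the direct sum of $n$ copies of $\rho$, gives vectors $\xi_{ki}\in H$ with $|\langle x\xi_{lj},\xi_{ki}\rangle-\delta_{kl}\rho(x)_{ij}|<\eta$ for all $x\in F$ and all indices. Choose $d_{ki}\in\A$ with $d_{ki}\xi$ so close to $\xi_{ki}$ that we still have
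$$|\lambda(d_{ki}^*xd_{lj})-\delta_{kl}\rho(x)_{ij}|<\eta\qquad(x\in F).$$
By excision there is $a\in\A_+$ of norm one such that $\|a(y-\lambda(y))a\|<\eta$ for each of the finitely many elements $y=d_{ki}^*xd_{lj}$ with $x\in F$.

Now let $r$ be as in the statement. Since $r^*(y-\lambda(y))r=r^*a(y-\lambda(y))ar$, we get
$$\|r^*d_{ki}^*xd_{lj}r-\delta_{kl}\rho(x)_{ij}\,r^*r\|<2\eta\qquad(x\in F).$$
Multiply by $c_i^*$ on the left and by $c_j$ on the right, and sum over $i,j$. As $r^*r$ commutes with $c_j$, equation \eqref{eq:factor} gives
$$\|s_k^*xs_l-\delta_{kl}\,\sigma(\rho_0(x))r^*r\|<2N^2\eta=\eps/2.$$
The lemma follows from the choice of $\rho_0$ and $\sigma$.
\end{proof}

With this we can make the element $r$ of Lemma \ref{lemma:ultrapower} central, and obtain several copies of it with orthogonal ranges.

\begin{Lemma}
\label{lemma:central}
Let $\A$ be simple, separable, unital, nuclear and tracially $\Zh$-absorbing. Let $\D\subseteq\A_\omega$ be a separable $C^*$-subalgebra containing $\A$, let $f\in\A_\omega\cap\A'$ be positive of norm one, and let $n\in\N$. Then there are a c.p.c.\ order zero map $\psi:M_n\to\A_\omega\cap\D'$ and $s_1,\ldots,s_n\in\A_\omega\cap\A'$ such that
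$$s_k^*s_l=\delta_{kl}(1-\psi(1)),\qquad fs_k=s_k\qquad(k,l\leq n).$$
\end{Lemma}

\begin{proof}
Let $F\subseteq\A$ be a finite set containing $1$, let $0<\eps<1$, and take $a,c_i,d_{ki}$ from Lemma \ref{lemma:excision}. We claim that the positive contraction $af$ has norm one. If not, choose $t\in(0,1)$ with $\|af\|<t^2$. Since $a$ and $f$ commute, $(a-t)_+(f-t)_+=0$. Then $\{x\in\A\mid x(f-t)_+=0\}$ is a closed two-sided ideal of $\A$ which contains $(a-t)_+\neq0$ and does not contain $1$. This contradicts simplicity.

We may therefore apply Lemma \ref{lemma:ultrapower} with $b=af$ to obtain $\psi$ and $r$. By \eqref{eq:unit} we have $ar=r=fr$, and $r^*r=1-\psi(1)$ commutes with $\A$. The elements $s_k=\sum_id_{ki}rc_i$ thus satisfy
$$fs_k=s_k,\qquad\|s_k^*xs_l-\delta_{kl}\,x(1-\psi(1))\|<\eps\qquad(x\in F).$$
Taking $x=1$ shows that $\|s_k\|\leq2$, whatever $F$ and $\eps$ are.

Now apply the $\eps$-test, with $X$ the set of tuples consisting of a c.p.c.\ order zero map $M_n\to\A$ and $n$ elements of $\A$ of norm at most $2$. The quantities tested are the norms of $[\psi(e_{kl}),y]$, of $fs_k-s_k$ and of $s_k^*xs_l-\delta_{kl}x(1-\psi(1))$, for $y$ and $x$ in countable dense subsets of $\D$ and $\A$. We obtain a c.p.c.\ order zero map $\psi:M_n\to\A_\omega\cap\D'$ and $s_1,\ldots,s_n\in\A_\omega$ such that, with $e=1-\psi(1)$,
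$$fs_k=s_k,\qquad s_k^*xs_l=\delta_{kl}\,xe\qquad(x\in\A).$$
As in section 4 of \cite{MS}, this forces $s_k$ to be central: since $e$ commutes with $\A$, for $x\in\A$ we have
\[
(xs_k-s_kx)^*(xs_k-s_kx)=x^*xe-x^*ex-x^*xe+x^*ex=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
One direction is Proposition \ref{prop:converse}. For the other, assume that $\A$ is tracially $\Zh$-absorbing and fix $n\geq2$.

We first find a c.p.c.\ order zero map $\varphi:M_n\to\A_\omega\cap\A'$ of norm one. Apply Lemma \ref{lemma:central} with $\D=\A$ and $f=1$. If the resulting order zero map is non-zero, divide it by its norm. If it is zero, then the $s_k$ are isometries with orthogonal ranges, and we take the homomorphism given by $\varphi(e_{kl})=s_ks_l^*$.

Now apply Lemma \ref{lemma:central} again, with $\D=C^*(\A,\varphi(M_n))$ and $f=\varphi(e_{11})$. This gives a c.p.c.\ order zero map $\psi:M_n\to\A_\omega\cap\A'$ whose range commutes with that of $\varphi$, and $s\in\A_\omega\cap\A'$ with $s^*s=1-\psi(1)$ and $\varphi(e_{11})s=s$. Lemma \ref{lemma:merge}, applied in $\B=\A_\omega\cap\A'$, produces $\theta$ and $v$ as in Theorem \ref{thm:criterion}. Hence $\A\cong\A\otimes\Zh$.
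\end{proof}

\section{Almost unperforation}
\label{section:unperforation}

Without nuclearity, we can run the last proof with Lemma \ref{lemma:ultrapower} in place of Lemma \ref{lemma:central}. The element $v$ is then no longer central, but this does not matter for Cuntz comparison. What remains is a counting argument in the spirit of R{\o}rdam's proof for $\Zh$-absorbing algebras (\cite{R04}). We write $W(\A)$ for the Cuntz semigroup of positive matrices over $\A$, and $\cu{a}$ for the class of $a$.

\begin{Thm}[Theorem 3.3 of \cite{HO}]
Let $\A$ be a simple, unital, tracially $\Zh$-absorbing $C^*$-algebra. Then $W(\A)$ is almost unperforated.
\end{Thm}

\begin{proof}
Let $a,b\in M_N(\A)_+$ satisfy $(k+1)\cu{a}\leq k\cu{b}$ for some $k\in\N$. We must show that $a\precsim b$, and we may assume that $b\neq0$. By passing to representing sequences, one sees that Cuntz subequivalence between matrices over $\A$ may be checked over $\A_\omega$.

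Suppose first that $1\precsim d$ for every non-zero $d\in\A_+$. As $\A\ncong\C$, it contains two non-zero orthogonal positive elements, so $2\cu{1}\leq\cu{1}$. Since $b$ has a non-zero diagonal entry, we get $\cu{a}\leq N\cu{1}\leq\cu{1}\leq\cu{b}$.

We may thus fix $d\in\A_+$ of norm one for which $1\precsim d$ fails. By simplicity, $\cu{1}\leq L\cu{b}$ for some $L\in\N$. With $m=(k+1)NL$ we have
\begin{equation}
\label{eq:count}
m\cu{a}+N\cu{1}\leq kNL\cu{b}+NL\cu{b}=m\cu{b}.
\end{equation}
Let $\D\subseteq\A$ be a separable unital $C^*$-subalgebra containing the entries of $a$, of $b$ and of a sequence of matrices which implements this subequivalence.

Lemma \ref{lemma:ultrapower}, applied to $\D$ and $d$, gives a c.p.c.\ order zero map $M_m\to\A_\omega\cap\D'$, which is non-zero by the choice of $d$. Divide it by its norm and call the result $\varphi$. Apply Lemma \ref{lemma:ultrapower} again, to $C^*(\D,\varphi(M_m))$ and $\varphi(e_{11})$, and then Lemma \ref{lemma:merge} in $\B=\A_\omega$. We obtain a c.p.c.\ order zero map $\theta:M_m\to\A_\omega\cap\D'$ such that $1-\theta(1)\precsim f$, where $f=\theta(e_{11})$.

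For a positive matrix $x$ over $\D$ and a positive $g\in\A_\omega\cap\D'$, let $xg$ be the positive matrix obtained by multiplying each entry of $x$ by $g$. The map $x\mapsto xf$ preserves direct sums and Cuntz subequivalence over $\D$. Moreover $\cu{x\theta(1)}=m\cu{xf}$, because the $\theta(e_{ii})$ are orthogonal and are equivalent to $f$ in $\A_\omega\cap\D'$. Using \eqref{eq:count}, we conclude that in $W(\A_\omega)$
\begin{align*}
\cu{a}&\leq\cu{a\theta(1)}+\cu{a(1-\theta(1))}\\
&\leq m\cu{af}+N\cu{f}\\
&\leq m\cu{bf}=\cu{b\theta(1)}\leq\cu{b}.\qedhere
\end{align*}
\end{proof}

Strict comparison follows from almost unperforation as in \cite{R04}.

\end{document}
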